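# The optimal range of the singular perturbation in the multi-well plate hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolotti derived the hierarchy of plate theories at energy $h^\alpha$, $\alpha\ge2$, from a multi-well elastic energy with a perturbation $\eta^p|\nabla^2y|^p$, assuming $\eta\gtrsim h^{\alpha/3}$. We prove that the hierarchy holds for arbitrary wells in the whole range
$$h^\alpha\ll\eta\ll h^{1-\alpha/2+\alpha/p},$$
and that neither bound can be relaxed. We also find the sharp thresholds for convergence of the displacements in Sobolev spaces. The main tool replaces a deformation by a single-well deformation, with an elastic estimate that contains no interfacial error term.

## 1. Introduction

### Setting

Let $S\subset\mathbb R^2$ be a bounded connected Lipschitz domain. Put $I=(-\frac12,\frac12)$, $\Omega=S\times I$ and $\Omega_h=S\times hI$. For $f$ defined on $\Omega_h$, write $f^\sharp(x',t)=f(x',ht)$ and $\bar f=\int_If^\sharp\,dt$. Planar vectors and matrices are padded with zeros when needed, and $F'$ is the upper left $2\times2$ block of a matrix $F$. We write $a\ll b$ if $a/b\to0$ as $h\to0$.

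Let $K$ be the union of disjoint wells $K_j=SO(3)U_j$, $1\le j\le l$, with $U_j$ symmetric and positive definite. The Borel density $W:\mathbb R^{3\times3}\to[0,\infty]$ is frame indifferent, vanishes on $K$, is $C^2$ near $K$, and satisfies
$$W\ge c\min\{\operatorname{dist}^2(\cdot,K),\operatorname{dist}^q(\cdot,K)\}\quad\text{for some }q\in[0,2].$$
For $\alpha\ge2$, $1\le p<\infty$ and $\eta=\eta(h)>0$, set
$$E_h(y)=\frac1{h^{\alpha+1}}\int_{\Omega_h}W(\nabla y)+\eta^p|\nabla^2y|^p\,dx,\qquad y\in W^{2,p}(\Omega_h;\mathbb R^3).$$
This is the functional of [T] in unscaled variables. We use the abbreviations
$$\varepsilon=h^{\alpha/2-1},\qquad \tau=\max\{h\varepsilon,\varepsilon^2\},\qquad \sigma=h^\alpha/\eta,\qquad \kappa=\eta^p\varepsilon^p/h^\alpha .$$

Let $\mathcal Q_j=D^2W(U_j)$. Frame indifference gives $\mathcal Q_j(G)=\mathcal Q_j(U_j^{-1}\operatorname{sym}(U_jG))$. For $F\in\mathbb R^{2\times2}$ put
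$$\bar{\mathcal Q}_j(F)=\min_{a\in\mathbb R^3}\mathcal Q_j\big(U_j^{-1}\operatorname{sym}(F+a\otimes e_3)\big).$$
The minimizer is linear in $F$. The limit states and their energies are as follows.

**Case $\alpha=2$.** A state is $s=(j,\phi)$ with $\phi\in W^{2,2}(S;\mathbb R^3)$ and $\nabla\phi^T\nabla\phi=(U_j^2)'$. Let $\nu$ be the unique field with $(\nabla\phi,\nu)\in K_j$. It is a fixed linear combination of $\partial_1\phi$, $\partial_2\phi$ and $\partial_1\phi\wedge\partial_2\phi$. Set
$$E(s)=\frac1{24}\int_S\bar{\mathcal Q}_j(\nabla\phi^T\nabla\nu).$$
We write $y_h\to s$ if $(\nabla y_h)^\sharp\to(\nabla\phi,\nu)$ in measure.

**Case $\alpha>2$.** A state is $s=(j,u,v)$ with $u\in W^{1,2}(S;\mathbb R^2)$ and $v\in W^{2,2}(S)$. Put
$$\mathcal M=\begin{cases}\operatorname{sym}\nabla u+\frac12|U_j^{-1}e_3|^2\,\nabla v\otimes\nabla v,&\alpha\le4,\\ \operatorname{sym}\nabla u,&\alpha>4.\end{cases}$$
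For $\alpha<4$ we require $\mathcal M=0$. Set
$$E(s)=\frac12\int_S\bar{\mathcal Q}_j(\mathcal M)+\frac1{24}\int_S\bar{\mathcal Q}_j(\nabla^2v).$$
As in [T], the displacements of $y_h$ are defined by
$$(\tau u_h,\varepsilon v_h)=U_j(\bar y_h-U_jx').\tag{1.1}$$
We write $y_h\to s$ if $(\nabla y_h)^\sharp\to U_j$, $u_h\to u$ and $v_h\to v$ in measure.

### Previous results

For one well and no perturbation, the hierarchy is due to Friesecke, James and Müller [FJM1, FJM2]. For arbitrary wells, the best result I know is Tolotti's [T], which builds on [ADLP]. It gives compactness and $\Gamma$-convergence of $E_h$ to $E$ when
$$h^{\alpha/3}\lesssim\eta\ll h^{1-\alpha/2+\alpha/p},\qquad p>1,\qquad p>6/5\ \text{ if }q<2.\tag{1.2}$$
The convergence there is in $L^2$ for the gradients when $\alpha=2$. When $\alpha>2$ it is weak in $W^{1,2}$ for $u_h$ and strong in $W^{1,2}$ for $v_h$. For $2<\alpha<4$ the domain is assumed simply connected. For $2\le\alpha<4$ it must also satisfy

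$(*)$ the normal to $\partial S$ exists and is continuous outside a closed $\mathcal H^1$-null set.

The range (1.2) is empty when $\alpha=2$ and $p\le3$. For the standard perturbation $p=2$, it is empty for all $\alpha\le3$.

Other rigidity results do not cover this setting. The single-well gradient estimates of [CS, CC, JL] are interior estimates and restrict the wells. Those of [DF] concern two wells and use an additional anisotropic penalty. The plate theory with voids of [FKZ] uses a curvature regularization. The estimates for small jump sets in [CCS], and in [Ha] for thin domains, are geometrically linear.

### New results

**Theorem 1.** Let $\alpha\ge2$, $p\ge1$ and $q\in[0,2]$.

**(i) Compactness and lower bound.** Assume $\eta\gg h^\alpha$. If $E_h(y_h)\le C$, then a subsequence of $y_h$, composed with suitable rigid motions, converges to a state. Whenever $y_h\to s$, we have $\liminf E_h(y_h)\ge E(s)$.

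**(ii) Stronger convergence.** Assume $\eta\gg h^\alpha$, $E_h(y_h)\le C$ and $y_h\to s$.

- If $\alpha=2$, then $(\nabla y_h)^\sharp$ converges in $L^{3/2}$. It converges in $L^2$ if $q=2$ or $p\ge6/5$.
- If $\alpha>2$ and $\eta\gg h^{1+\alpha/2}$, then $v_h\to v$ in $W^{1,2}$.
- If $\alpha>2$ and $\eta\gtrsim h^{\max\{2,\alpha/2\}}$, then also $u_h\rightharpoonup u$ in $W^{1,2}$.

**(iii) Upper bound.** Assume $\eta\ll h^{1-\alpha/2+\alpha/p}$, that is, $\kappa\to0$. If $2<\alpha<4$, let $S$ be simply connected. Assume $(*)$ only in the case where $\alpha<4$, $p>2$ and $\eta/h$ is unbounded. Then every state $s$ is the limit of smooth maps $y_h$, also in all the topologies of (ii), with $E_h(y_h)\to E(s)$.

For $p=2$, the whole hierarchy therefore holds for $h^\alpha\ll\eta\ll h$, without $(*)$. In exactly the topologies of [T], the hypothesis $\eta\gtrsim h^{\alpha/3}$ becomes $\eta\gg h^2$ for $\alpha=2$, and $\eta\gtrsim h^{\max\{2,\alpha/2\}}$ for $\alpha>2$.

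All four thresholds are optimal.

**Theorem 2.** The following hold along any sequence $h\to0$.

**(a)** Suppose two wells are joined by a segment $\{F+t\,a\otimes n:0\le t\le1\}$ on which $W$ is bounded, with $n$ not parallel to $e_3$. If $\eta\lesssim h^\alpha$, the compactness in (i) fails for every $S$.

**(b)** There are $S$ and $W$ such that, for $\alpha>2$ and $\eta\gg h^\alpha$, the conclusion of (ii) for $v_h$ fails if $\eta\lesssim h^{1+\alpha/2}$, and that for $u_h$ fails if $\eta\ll h^{\max\{2,\alpha/2\}}$. Subsequences and rigid motions do not restore them.

**(c)** If $\eta\gg h^\alpha$ and $\kappa\ge\kappa_0>0$, then $y_h\to s$ implies
$$\liminf E_h(y_h)\ge E(s)+c\kappa_0\|\nabla^2v\|_{L^1}^p,$$
with $\phi$ in place of $v$ if $\alpha=2$. Hence (iii) fails.

We do not identify the limits at the two endpoint scalings, and we do not revisit the dead-load problem of [T].

The proof in [T] rests on the estimate $\int_{\Omega_h}\operatorname{dist}^2(\nabla y_h,K_j)\le Ch^{\alpha+1}$ for a single $j$. The example for (b) shows that this estimate is false in our range. Instead we modify $y_h$ on a small set, so that it holds away from holes of total perimeter $O(\sigma)$.

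## 2. Rigidity from the majority phase alone

We repeatedly use the following elementary fact.

**(A)** If an affine map is bounded by $M$ on a fixed fraction of a cube of side $r$, then it is bounded by $CM$ on the cube, and its gradient is bounded by $CM/r$.

The next lemma is a variant of the segment rigidity of [CS, CC, JL], and the idea of estimating both segments and preimages of segments comes from those papers. We need a version that assumes nothing about $\nabla y$ outside the majority phase. A flow and a volume count replace their truncation and degree arguments.

**Lemma 3.** For every $\theta>0$ there are $\delta,C_\theta>0$ with the following property. Let $y\in C^2(B_6;\mathbb R^3)$ and $\psi\in C^1(B_6;[0,1])$. Put $\mathcal G=\{\psi<1\}$ and $d=\chi_{\mathcal G}\operatorname{dist}(\nabla y,SO(3))$. Suppose that
$$d\le\delta,\qquad |\{\psi>\tfrac12\}|+\int_{B_6}|\nabla\psi|\le\delta .$$
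Then there is an affine map $a$ with $\nabla a\in SO(3)$ such that $|y-a|\le C_\theta\int_{B_6}d$ on $B_1$, outside a set of measure at most $\theta$.

*Proof.* Let $\beta>0$ be small, $\delta=\beta^2$, and $m=\beta^{-1}\int d\le C\beta$. Constants in this proof are universal.

*Step 1: two families of curves.* For $(x,\xi)\in\mathcal P=B_1\times B_2$ with $x\in\mathcal G$, consider two curves, for times $0\le t\le1$. The first is $x+t\xi$. The second is the maximal solution in $\mathcal G$ of
$$\dot X_t=(\nabla y(X_t))^{-1}\xi,\qquad X_0=x .$$
Both have speed at most $4$, so they stay in $B_5$. Moreover,
$$y(X_t)=y(x)+t\xi.\tag{2.1}$$
For fixed $(t,\xi)$, the map $x\mapsto X_t$ is injective on its domain. By (2.1), its Jacobian is $\det\nabla y(x)/\det\nabla y(X_t)\ge c$. Thus, for Borel $f\ge0$,
$$\int_{\mathcal P}\int f(X_t)\,dt\,dx\,d\xi\le C\int_{B_6}f,\tag{2.2}$$
where $t$ ranges over the interval of existence. The same bound holds for the segments.

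A curve that starts in $\{\psi\le\frac12\}$ and reaches $\partial\mathcal G$ has $\int|\nabla\psi|\,dt\ge\frac18$ along it. Apply (2.2) to $|\nabla\psi|$ and to $d$. We obtain $\mathcal P'\subset\mathcal P$, with $|\mathcal P\setminus\mathcal P'|\le C\beta$, on which both curves exist and stay in $\mathcal G$ up to time $1$, and the time integral of $d$ along each is at most $m$. On $\mathcal P'$,
$$|y(x+\xi)-y(x)|\le|\xi|+Cm,\qquad |X_1-x|\le|y(X_1)-y(x)|+Cm.\tag{2.3}$$

*Step 2: most distances are preserved.* By (2.1), the map $(x,\xi)\mapsto(x,X_1)$ is injective on $\mathcal P'$, with Jacobian $1/\det\nabla y(X_1)\ge1-C\delta$. Its image lies in
$$\{(x,\tilde x):x\in B_1,\ |\tilde x-x|<2+C\delta\}.$$
This set has measure at most $|\mathcal P|+C\delta$ and contains $B_1\times B_1$. Hence the image covers $B_1\times B_1$ up to measure $C\beta$. By (2.3),
$$\big||y(x)-y(\tilde x)|-|x-\tilde x|\big|\le Cm\tag{2.4}$$
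on $B_1\times B_1$, outside a set of measure $C\beta$.

By Fubini's theorem and Chebyshev's inequality, we can choose $x_0,\dots,x_3$ within $1/100$ of $0,e_1/2,e_2/2,e_3/2$, and a set $N$ with $|N|\le C\beta$, such that (2.4) holds for all pairs $(x_i,x_k)$ and all pairs $(x_i,x)$ with $x\in B_1\setminus N$. Let $V$ and $Y$ be the matrices with columns $x_i-x_0$ and $y(x_i)-y(x_0)$. Polarization gives, for such $x$,
$$Y^TY=V^TV+O(m),\qquad Y^T(y(x)-y(x_0))=V^T(x-x_0)+O(m).$$
So $YV^{-1}=R+O(m)$ for some $R\in O(3)$. The map $a(x)=y(x_0)+R(x-x_0)$ satisfies $|y-a|\le Cm$ on $B_1\setminus N$.

*Step 3: orientation.* If $(x,\xi)\in\mathcal P'$ and $x,x+\xi\in B_1\setminus N$, then
$$\int_0^1|(\nabla y(x+t\xi)-R)\xi|^2dt\le\big((1+\delta)^2+1\big)|\xi|^2-2R\xi\cdot(y(x+\xi)-y(x))\le C\beta .$$
Integrate over $(x,\xi)\in B_{1/2}\times B_{1/4}$. The excluded pairs have measure at most $C\beta$, and $\chi_{\mathcal G}|\nabla y-R|$ is bounded. Hence $\int_{\mathcal G\cap B_{1/4}}|\nabla y-R|^2\le C\beta$. For small $\beta$ this forces $\det R=1$. Finally, take $\beta$ so small that $|N|\le\theta$. ∎

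An *$L$-cell of size $r$* is the image of $(0,r)^3$ under an $L$-bi-Lipschitz map. We write $\langle d\rangle_T$ for the mean of $d$ over $T$.

**Lemma 4.** Given $L$ and $\theta$, there are $\delta,C>0$ with the following property. Let $T$ be an $L$-cell of size $r$, $y\in C^2(T;\mathbb R^3)$, $\psi\in C^1(T;[0,1])$ and $d=\chi_{\{\psi<1\}}\operatorname{dist}(\nabla y,K_j)$. Suppose that
$$d\le\delta,\qquad r^{-3}|\{\psi>\tfrac12\}|+r^{-2}\int_T|\nabla\psi|\le\delta.$$
Then there is an affine map $a$ with $\nabla a\in K_j$ such that $|y-a|\le Cr\langle d\rangle_T$ outside a subset of $T$ of measure at most $\theta r^3$.

*Proof.* By scaling and a linear change of variables, assume $r=1$ and $U_j=\mathrm{Id}$. The image $T_0$ of a slightly smaller closed cube is connected, satisfies $|T\setminus T_0|\le\theta/2$, and has distance at least $6\varrho$ from $\partial T$, where $\varrho=\varrho(L,\theta)>0$.

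Cover $T_0$ by at most $C(L,\theta)$ balls $B(x_i,\varrho/2)$ centred in $T_0$. Apply Lemma 3 on each $B(x_i,6\varrho)$. Choose its parameter so that the exceptional sets have total measure at most $\min\{\theta,|B_{\varrho/2}|\}/2$. If two covering balls meet, their doubles share a ball of radius $\varrho/2$. By (A), the corresponding affine maps differ by at most $C\int_Td$ on $T$. Since $T_0$ is connected, any one of these maps has the required property. ∎

## 3. Replacement by a single-well deformation

We use the geometric rigidity theorem ([FJM1]; [FJM2, Theorem 5]). On a bounded connected Lipschitz domain $T$,
$$\min_{R\in SO(3)}\|\nabla z-RU_j\|_{L^2(T)}\le C\|\operatorname{dist}(\nabla z,K_j)\|_{L^2(T)}.\tag{3.1}$$
The constant is invariant under dilations and uniform over uniformly bi-Lipschitz equivalent domains.

Let $Q(x,r)=x+(-r,r)^3$.

**Proposition 5.** Suppose $\sigma\to0$, $y_h\in C^\infty(\overline\Omega_h;\mathbb R^3)$ and $E_h(y_h)\le C$. For small $h$ there are

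- an index $j$ and a map $z_h\in W^{1,2}(\Omega_h;\mathbb R^3)$,
- a set $\omega_h=\Omega_h\cap\bigcup_iQ(x_i,r_i)$ and a finite union of squares $Z_h\subset\mathbb R^2$,
- fields $R_h\in W^{1,2}(S;\mathbb R^{3\times3})$ and $P_h\in L^\infty(S;SO(3))$,

such that $z_h=y_h$ a.e. outside $\omega_h$ and, with $S_h=S\setminus Z_h$,
$$\sum_ir_i\min\{r_i,h\}\le Ch\sigma,\qquad \operatorname{Per}(Z_h)\le C\sigma,\tag{3.2}$$
$$\|(\nabla z_h)^\sharp-P_hU_j\|_{L^2(S_h\times I)}+\|P_h-R_h\|_{L^2(S_h)}\le Ch\varepsilon,\tag{3.3}$$
$$\|\nabla R_h\|_{L^2(S_h)}+\|P_h-R_h\|_{L^\infty(S_h)}\le C\varepsilon.\tag{3.4}$$

*Proof.* Write $y=y_h$ and $D(x,r)=\Omega_h\cap Q(x,r)$. Distances between points are taken in the maximum norm.

Since $S$ is Lipschitz, there are $\lambda\ge1$ and $r_0>0$ such that, for $x\in\Omega_h$ and $r\le r_0$, we can find a set
$$T(x,r)=T'\times\big(hI\cap(x_3-r,x_3+r)\big),\qquad D(x,r)\subset T(x,r)\subset D(x,\lambda r).$$
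Here $T'$ is a square or a strip along a boundary graph, uniformly bi-Lipschitz equivalent to $(0,r)^2$. The following hold uniformly in $h$:

- $|D(x,r)|$ is comparable to $r^2\min\{r,h\}$;
- the $L^1$ Poincaré constant of $T(x,r)$ is at most $Cr$;
- for $r\le4h$, $T(x,r)$ is an $L$-cell of size $r$, with $L=L(S)$.

We first fix $\theta=\theta(S)$ as required in Step 3, then $\delta$ from Lemma 4, and then a sufficiently small $\delta_1>0$.

*Step 1: the majority phase.* Fix $\rho\le\min\{\delta,1\}$, smaller than a third of the distance between any two wells. On $\mathcal N=\{\operatorname{dist}(\nabla y,K)\ge\rho/2\}$ we have $W(\nabla y)\ge c$. Since $\eta|\nabla^2y|\le1+\eta^p|\nabla^2y|^p$,
$$|\mathcal N|\le Ch^{\alpha+1},\qquad\int_{\mathcal N}|\nabla^2y|\le Ch\sigma.\tag{3.5}$$
Choose $j$ so that $\operatorname{dist}(\nabla y,K_j)<\rho/2$ on at least a fraction $1/(2l)$ of $\Omega_h$. Put $\psi=\Psi(\nabla y)$, where $\Psi$ is smooth with values in $[0,1]$, vanishes within distance $\rho/2$ of $K_j$, and equals $1$ at distance at least $\rho$. The function $d$ of Lemma 4 satisfies
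$$d\le\delta,\qquad\int_{\Omega_h}d^2\le Ch^{\alpha+1}.$$
By (3.5), $\int|\nabla\psi|\le Ch\sigma$. Poincaré's inequality for $\psi^\sharp$ on $\Omega$ then gives $\int\psi\le Ch\sigma$. By the coarea formula, there is $t\in(\frac14,\frac12)$ such that $H=\{\psi>t\}$ and $\mu=|\nabla\psi|\,dx+|D\chi_H|$ satisfy
$$|H|+\mu(\Omega_h)\le Ch\sigma .$$

*Step 2: bad cubes.* Call $Q(x,r)$, with $x\in\Omega_h$ and $r\le\lambda r_0$, *bad* if
$$\mu(D(x,r))>\delta_1r\min\{r,h\}.$$
Vitali's lemma gives disjoint bad cubes $Q(x_i,r_i/5)$ such that every bad cube lies in some $Q(x_i,r_i)$. This defines $\omega_h$ and proves the first bound in (3.2). Put
$$\ell(x)=\sup\{(r-|x-\xi|_\infty)_+:Q(\xi,r)\text{ is bad}\},$$
with $\ell=0$ if there are no bad cubes. Then $\ell$ is $1$-Lipschitz and vanishes on $\Omega_h\setminus\omega_h$. No cube $Q(x,r)$ with $r>\ell(x)$ is bad.

Let $\vartheta(r)$ be the volume fraction of $H$ in $D(x,r)$. For $\ell(x)<r\le r_0$, Poincaré's inequality for $\chi_H$ on $T(x,r)$ gives
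$$\min\{\vartheta(r),1-\vartheta(r)\}\le \frac{Cr\,\mu(D(x,\lambda r))}{|D(x,r)|}\le C\delta_1<\tfrac12 .$$
The function $\vartheta$ is continuous and $\vartheta(r_0)\le C\sigma$. Therefore, for small $h$,
$$\vartheta(r)\le C\delta_1\qquad\text{whenever }\ell(x)<r\le r_0.\tag{3.6}$$

*Step 3: a Whitney construction.* Let $D^*=\{x\in\Omega_h:\ell(x)<3h\}$. For $0<t<h$, put $\varrho=(\ell+t)/(100\lambda)$. Choose a maximal family of points $\xi_k\in D^*$ such that the cubes $Q(\xi_k,\varrho_k/3)$ are disjoint, where $\varrho_k=\varrho(\xi_k)$. The family is finite, and the cubes $Q(\xi_k,\varrho_k)$ cover $D^*$.

On $T_k=T(\xi_k,4\varrho_k)$ we have $|\varrho-\varrho_k|\le\varrho_k/25$, so the sets $T_k$ have bounded overlap. Moreover, $T_k\subset D(\xi_k,\ell(\xi_k)+t)$, and the corresponding cube is not bad. By this and (3.6), Lemma 4 applies on $T_k$ when $\delta_1$ is small. Let $a_k$ be the resulting affine map and $m_k=\langle d\rangle_{T_k}$.

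Suppose $x\in\Omega_h$ lies in both $Q(\xi_k,2\varrho_k)$ and $Q(\xi_n,2\varrho_n)$. Then $D(x,\varrho(x))\subset T_k\cap T_n$. For $\theta=\theta(S)$ small, the two exceptional sets cover at most half of $D(x,\varrho(x))$. By (A),
$$\varrho(x)^{-1}|a_k(x)-a_n(x)|+|\nabla a_k-\nabla a_n|\le C(m_k+m_n).\tag{3.7}$$

Take a partition of unity $\varphi_k$ on $D^*$, subordinate to the cubes $Q(\xi_k,2\varrho_k)$, with $|\nabla\varphi_k|\le C/\varrho_k$. Set $z^t=\sum_k\varphi_ka_k$. On $D^*\cap Q(\xi_n,\varrho_n)$, write
$$\nabla z^t-\nabla a_n=\sum_k\nabla\big(\varphi_k(a_k-a_n)\big).$$
Then (3.7), Jensen's inequality and bounded overlap give
$$\int_{D^*}\operatorname{dist}^2(\nabla z^t,K_j)\le C\sum_k|T_k|m_k^2\le C\int_{\Omega_h}d^2\le Ch^{\alpha+1}.\tag{3.8}$$

Each $T_k$ contains a point where $|a_k-y|\le C\varrho_k$. Hence $|z^t-y|\le C(1+\operatorname{Lip}y)(\ell+t)$. With $h$ fixed, let $t\to0$. A subsequence of $z^t$ converges weakly in $W^{1,2}(D^*)$ to a map $z$, and $z=y$ a.e. on $\{\ell=0\}$. Define
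$$z_h=y+\zeta(\ell/h)(z-y),$$
where $\zeta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

*Step 4: rotations.* If $\ell(x)\ge h$, then $x\in Q(x_i,r_i)$ for some $i$ with $r_i>h/2$. Let $Z_h$ be the union of the closed squares with centre $x_i'$ and half-side $r_i+4\lambda h$, over all $i$ with $r_i>h/2$. By the first bound in (3.2), this union is finite and $\operatorname{Per}(Z_h)\le C\sigma$.

Let $\{b_k\}$ be a maximal $h$-separated subset of $S_h$. The columns $C_k=T((b_k,0),4h)$ lie in $\{\ell<h\}$ and have bounded overlap. Apply (3.1) to $z^t$ on each column, sum using (3.8), and then let $t\to0$. Compactness of $SO(3)$ and weak lower semicontinuity give rotations $R^k$ with
$$\sum_k\int_{C_k}|\nabla z_h-R^kU_j|^2\le Ch^{\alpha+1}.$$
If $|b_k-b_n|_\infty<3h$, then $|C_k\cap C_n|\ge ch^3$. The sum of $|R^k-R^n|^2$ over these pairs is therefore at most $Ch^{\alpha-2}=C\varepsilon^2$.

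Let $P_h(x')=R^k$, where $b_k$ is a point of the family nearest to $x'$. Let $R_h=\sum_k\tilde\varphi_kR^k$. Here the $\tilde\varphi_k\ge0$ are smooth, are supported in the open squares of half-side $2h$ about $b_k$, sum to $1$ on $S_h$, and satisfy $\tilde\varphi_k+h|\nabla\tilde\varphi_k|\le C$. The last two estimates give (3.3) and (3.4). ∎

## 4. Proof of Theorem 1(i)

### Filling the holes

We use the planar case of [CCS, Theorem 1.2]. For $w\in GSBD^2(S)$ there are $\omega\subset S$ and $\tilde w\in W^{1,2}(S;\mathbb R^2)$ such that
$$\tilde w=w\text{ on }S\setminus\omega,\qquad \operatorname{Per}(\omega)\le C\mathcal H^1(J_w),\qquad\|\operatorname{sym}\nabla\tilde w\|_{L^2}\le C\|\operatorname{sym}\nabla w\|_{L^2}.$$
We apply it to $w_h\chi_{S_h}$, with $w_h\in W^{1,2}(S)$, and add $\omega$ to $Z_h$. This is done finitely many times, so (3.2)–(3.4) persist, and $|Z_h|\le C\sigma^2$ by the isoperimetric inequality. We obtain three facts.

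**(H1)** If $\|\operatorname{sym}\nabla w_h\|_{L^2(S_h)}\le C$, then, after enlarging $Z_h$, there are constant skew matrices $\Theta_h$ with $\|\nabla w_h-\Theta_h\|_{L^2(S_h)}\le C$.

This is Korn's inequality for $\tilde w_h$.

**(H2)** If $\|\nabla w_h\|_{L^2(S_h)}\le C$, then, after enlarging $Z_h$, $w_h$ agrees on $S_h$ with a Sobolev map whose gradient is bounded in $L^2(S)$.

To see this, apply the theorem and Korn's inequality to $(f,0)$, for each component $f$ of $w_h$. The second row of the new gradient vanishes a.e. on the new $S_h$, which bounds the skew matrix.

**(H3)** If $\|\nabla w_h\|_{L^2(S_h)}\le C$, then $w_h$ is precompact in measure up to additive constants. If also $w_h\to w$ in measure, then $w\in W^{1,2}$ and $\chi_{S_h}\nabla w_h\rightharpoonup\nabla w$ in $L^2$.

This follows from (H2) and Rellich's theorem.

### The limiting strain

Let $\sigma\to0$ and $E_h(y_h)\le C$. We pass to subsequences freely. For the lower bound, we first select one that realizes the lower limit.

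We may assume $y_h$ smooth. Indeed, for small $c_0>0$, the density $\min\{W,c_0\}$ is bounded and continuous, equals $W$ near $K$, and satisfies our hypotheses with $q=0$. Replace $W$ by it. Then approximate each $y_h$ in $W^{2,p}$ so closely that the energy, $\varepsilon^{-1}(\nabla y_h)^\sharp$ in $L^1(\Omega)$, and $\tau^{-1}\bar y_h$ in $W^{1,2}(S)$ change by $o(1)$. The last is possible because $W^{2,1}(S)\subset W^{1,2}(S)$.

Apply Proposition 5. We may take $j$ constant, and we write $U=U_j$. If $y_h\to s$, this $j$ is the index of $s$. By (3.2), the projection $\omega_h'$ of $\omega_h$ onto $S$ has area at most $C(h\sigma+\sigma^2)\to0$. Outside it, $\bar y_h=\bar z_h$.

By (H2) we may assume $\|\nabla R_h\|_{L^2(S)}\le C\varepsilon$. Poincaré's inequality and (3.3) then give $M_h\in SO(3)$ with
$$\|R_h-M_h\|_{W^{1,2}(S)}\le C\varepsilon.\tag{4.1}$$
By (3.3),
$$G_h:=\chi_{S_h}\frac{P_h^T(\nabla z_h)^\sharp-U}{h\varepsilon}\rightharpoonup G\quad\text{in }L^2(\Omega).$$
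Rigid motions of $y_h$ act on $z_h,P_h,R_h$ in the obvious way and leave $G_h$ unchanged. Put $G^0=\int_IG\,dt$ and $G^1=12\int_ItG\,dt$, and likewise for $G_h$.

Let $\chi_h$ be the indicator of the set where $x'\in S_h\setminus\omega_h'$ and $|G_h|\le h^{-1/2}$. Then $\chi_h\to1$ in measure, so $\chi_hG_h\rightharpoonup G$. On this set $W((\nabla y_h)^\sharp)=W(U+h\varepsilon G_h)$. Taylor expansion and weak lower semicontinuity give
$$\begin{aligned}\liminf\frac1{h^{\alpha+1}}\int_{\Omega_h}W(\nabla y_h)&\ge\frac12\int_\Omega\bar{\mathcal Q}_j((UG)')\\&\ge\frac12\int_S\bar{\mathcal Q}_j((UG^0)')+\frac1{24}\int_S\bar{\mathcal Q}_j((UG^1)').\end{aligned}\tag{4.2}$$
The second step is Bessel's inequality in $t$.

To identify $G^0$ and $G^1$, set
$$n_h=\frac{12}h\int_Itz_h^\sharp\,dt=\int_I6(\tfrac14-t^2)(\partial_3z_h)^\sharp\,dt .$$
Then $\|n_h-P_hUe_3\|_{L^2(S_h)}\le Ch\varepsilon$. On $S_h$, for $i=1,2$,
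$$\partial_i\bar z_h=P_h(U+h\varepsilon G_h^0)e_i,\qquad\partial_in_h=\varepsilon P_hG_h^1e_i.\tag{4.3}$$

### The case $\alpha=2$

Here $\varepsilon=1$. By (4.1), $R_h\rightharpoonup R$ in $W^{1,2}$. By (3.3), $P_h\to R$ and $(\nabla y_h)^\sharp\to RU$ in measure, and $R\in SO(3)$ a.e.

Apply (H3) to $\bar z_h$ and to $n_h$. By (4.3), $RU=(\nabla\phi,\nu)$ for a state $(j,\phi)$, and $\partial_i\nu=RG^1e_i$. Thus $(UG^1)'=\nabla\phi^T\nabla\nu$, and (4.2) proves (i).

### The case $\alpha>2$

Let $\hat u_h,\hat v_h$ be the displacements (1.1) of $z_h$. They equal $u_h,v_h$ outside $\omega_h'$.

*First normalization.* We claim that we may take $M_h=\mathrm{Id}$ in (4.1). For the compactness statement, rotate by $M_h^T$.

If $y_h\to s$ is given, no rotation is needed. By (4.3) and (H3), $\varepsilon^{-1}(\bar z_h-M_hUx')$ is precompact in measure up to constants. Also, $\varepsilon^{-1}(\bar z_h-Ux')$ converges in measure. By (A), $|(M_h-\mathrm{Id})Ue_i|\le C\varepsilon$ for $i=1,2$. Taking the cross product gives $|M_h-\mathrm{Id}|\le C\varepsilon$.

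Now $\varepsilon^{-1}(R_h-\mathrm{Id})\rightharpoonup A$ in $W^{1,2}$. Interpolating (3.3) and (3.4) gives $\|P_h-R_h\|_{L^4(S_h)}=o(\varepsilon)$. Hence
$$A_h:=\chi_{S_h}\frac{P_h-\mathrm{Id}}\varepsilon\to A\ \text{ in }L^4,\qquad\frac{(\nabla y_h)^\sharp-U}\varepsilon\to AU\ \text{ in measure}.\tag{4.4}$$
Since $\operatorname{sym}A_h=-\frac\varepsilon2A_h^TA_h$, the limit $A$ is skew. By (4.3), on $S_h$,
$$\big(\tfrac\tau\varepsilon\partial_i\hat u_h,\partial_i\hat v_h\big)=(UA_hU+hUP_hG_h^0)e_i,\tag{4.5}$$
$$\operatorname{sym}\nabla\hat u_h=-\frac{\varepsilon^2}{2\tau}(UA_h^TA_hU)'+\frac{h\varepsilon}\tau\operatorname{sym}(UP_hG_h^0)'.\tag{4.6}$$

*Second normalization.* The right side of (4.6) is bounded in $L^2$. By (H1), $\|\nabla\hat u_h-\Theta_h\|_{L^2(S_h)}\le C$, and (4.5) gives $|\Theta_h|\le C\varepsilon/\tau$.

If $y_h\to s$ is given, (H3) and (A) show as above that $\Theta_h$ is bounded. For the compactness statement, rotate once more, by $\exp(-\tau U^{-1}\Theta_hU^{-1})$. This rotation is $\mathrm{Id}+O(\varepsilon)$, so the first normalization and its consequences persist. It changes $\nabla\hat u_h$ by $-\Theta_h+O(\varepsilon^2/\tau)$ in $L^2(S_h)$.

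In both cases $\nabla\hat u_h$ and $\nabla\hat v_h$ are now bounded in $L^2(S_h)$. By (H3), after a translation in the compactness statement, $(u_h,v_h)\to(u,v)$ in measure and $\chi_{S_h}(\nabla\hat u_h,\nabla\hat v_h)\rightharpoonup(\nabla u,\nabla v)$.

*Identification.* Since $\tau/\varepsilon\to0$, (4.5) yields
$$UAU=e_3\otimes\nabla v-\nabla v\otimes e_3,\qquad\chi_{S_h}\nabla\hat v_h\to\nabla v\ \text{ in }L^2.\tag{4.7}$$
In particular, $v\in W^{2,2}$ and $(UA^TAU)'=|U^{-1}e_3|^2\nabla v\otimes\nabla v$.

The pair $(\varepsilon^2/\tau,h\varepsilon/\tau)$ tends to $(1,0)$, $(1,1)$ or $(0,1)$ according as $\alpha<4$, $\alpha=4$ or $\alpha>4$. So (4.6) gives $\mathcal M=0$ for $\alpha<4$, and $\operatorname{sym}(UG^0)'=\mathcal M$ for $\alpha\ge4$.

Finally, $\varepsilon^{-1}(n_h-Ue_3)\to AUe_3$ in measure. By (H3) and (4.3), $G^1e_i=\partial_i(AUe_3)$, and so $(UG^1)'=-\nabla^2v$. Together with (4.2), this proves (i). ∎

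## 5. Proof of Theorem 1(ii)

It suffices to argue along subsequences. Let $g_h=(|\nabla y_h|-1-\max_{F\in K}|F|)_+$. It vanishes outside the set $\mathcal N$ of (3.5), and that estimate does not require smoothness. Poincaré's inequality and the Sobolev embeddings in dimensions three and two give
$$\|g_h^\sharp\|_{W^{1,1}(\Omega)}+\|g_h^\sharp\|_{L^{3/2}(\Omega)}+\|\bar g_h\|_{L^2(S)}\le C\sigma.\tag{5.1}$$

**The case $\alpha=2$.** We work with the original $y_h$ and $W$. Since $|\nabla y_h|\le C+g_h$, convergence in measure improves to convergence in $L^r$ whenever $g_h^\sharp\to0$ in $L^r$. For $r=3/2$ this holds by (5.1). If $q=2$, it holds for $r=2$ because $g_h^2\le CW(\nabla y_h)$.

If $p\ge6/5$, the argument for (3.5) gives $\int|\nabla g_h|^{6/5}\le Ch^3\eta^{-6/5}$. Cover $\Omega_h$ by columns $T((b,0),4h)$ with bounded overlap. On each, apply the scale-invariant Sobolev–Poincaré inequality from $W^{1,6/5}$ to $L^2$. Summing,
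$$\int_{\Omega_h}|g_h-\bar g_h|^2\le C\Big(\int_{\Omega_h}|\nabla g_h|^{6/5}\Big)^{5/3}\le Ch^5\eta^{-2}=Ch\sigma^2 .$$
With (5.1), this gives $g_h^\sharp\to0$ in $L^2$.

**The case $\alpha>2$.** We use the objects of Section 4. The triangle inequality and (3.2) give
$$\|\overline{\chi_{\omega_h}}\|_{L^2(S)}\le\frac Ch\sum_ir_i\min\{r_i,h\}\le C\sigma .$$
On $S_h\times I$ we have
$$|\nabla y_h-\nabla z_h|^\sharp\le C\chi_{\omega_h}^\sharp+g_h^\sharp+h\varepsilon|G_h|.$$
On $S\cap Z_h$, which has area at most $C\sigma^2$, we have $|\nabla\bar y_h|\le C+\bar g_h$. Averaging over the thickness and using (5.1), we get
$$\tau\|\nabla u_h-\chi_{S_h}\nabla\hat u_h\|_{L^2(S)}+\varepsilon\|\nabla v_h-\chi_{S_h}\nabla\hat v_h\|_{L^2(S)}\le C(\sigma+h\varepsilon).$$

The condition $\eta\gg h^{1+\alpha/2}$ means $\sigma\ll\varepsilon$. It gives $\nabla v_h\to\nabla v$ in $L^2$, by (4.7). The condition $\eta\gtrsim h^{\max\{2,\alpha/2\}}$ means $\sigma\lesssim\tau$. It gives a bound for $\nabla u_h$ in $L^2$. Convergence in measure and Poincaré's inequality finish the proof. ∎

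## 6. Proof of Theorem 1(iii)

Write $U=U_j$. By a diagonal argument, it suffices to treat a strongly dense class of states and to reach $E(s)$ up to an arbitrarily small error.

### The case $\alpha\ge4$

We use the ansatz of [FJM2, T]. For $u,v,\zeta,\xi$ smooth on $\bar S$, set
$$y_h=Ux+U^{-1}\Big[(h\varepsilon u-\varepsilon x_3\nabla v,\ \varepsilon v)+h\varepsilon x_3\zeta+\tfrac\varepsilon2x_3^2\xi\Big].$$
The displacements converge smoothly. Since $|\nabla^2y_h|\le C\varepsilon$, the perturbation contributes $O(\kappa)$.

With $B=e_3\otimes\nabla v-\nabla v\otimes e_3$, we have $(\nabla y_h^T\nabla y_h)^\sharp=U^2+2h\varepsilon Y_h$, where, uniformly,
$$Y_h=\operatorname{sym}\big(\nabla u-t\nabla^2v+(\zeta+t\xi)\otimes e_3\big)+\frac\varepsilon{2h}B^TU^{-2}B+o(1).$$
By frame indifference, $h^{-\alpha}W((\nabla y_h)^\sharp)=\frac12\mathcal Q_j(U^{-1}Y_h)+o(1)$. Also $(B^TU^{-2}B)'=|U^{-1}e_3|^2\nabla v\otimes\nabla v$. The pointwise optimal $\zeta$ and $\xi$ for the limit are smooth, and they give $E_h(y_h)\to E(s)$.

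### The case $2\le\alpha<4$

*Step 1: exact isometries.* For $\alpha=2$, put $\phi_h=\phi$. For $\alpha>2$ we use three facts about simply connected Lipschitz domains, from [FJM2, Proposition 9, Theorem 10 and Theorem 7].

1. For $v\in W^{2,2}$, the equation $\mathcal M=0$ has a solution $u\in W^{1,2}$ if and only if $\det\nabla^2v=0$.
2. Lipschitz solutions of $\det\nabla^2v=0$ are dense among its $W^{2,2}$ solutions.
3. If $\det\nabla^2V=0$ and $\|\nabla V\|_\infty<\frac12$, there is an isometric immersion $(x'+w,V)$ with $\|w\|_{W^{2,2}}\le C(\|\nabla V\|_\infty\|\nabla^2V\|_{L^2}+\|\nabla V\|_{L^2}^2)$.

By the first two facts and Korn's inequality, we may assume $v$ Lipschitz. The third, applied on the planar domain $U(S\times\{0\})$, gives
$$\phi_h=Ux'+\varepsilon vU^{-1}e_3+\varepsilon^2w_h,\qquad\nabla\phi_h^T\nabla\phi_h=(U^2)',\tag{6.1}$$
with $w_h$ bounded in $W^{2,2}$ and orthogonal to $U^{-1}e_3$.

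Expanding the metric identity shows that $\operatorname{sym}\nabla(Uw_h)_{1,2}\to\operatorname{sym}\nabla u$ in $L^2$. By Korn's inequality, after composing $\phi_h$ with a rigid motion $O(\varepsilon^2)$-close to the identity, we have $(Uw_h)_{1,2}\to u$ in $W^{1,2}$.

In both cases let $F_h=(\nabla\phi_h,\nu_h)\in K_j$. Then $\varepsilon^{-1}(\phi_h-Ux')$ converges in $W^{2,2}$. Since $\nu_h$ is a fixed polynomial in the bounded field $\nabla\phi_h$, the sequence $\varepsilon^{-1}(\nu_h-Ue_3)$ converges in $W^{1,2}$. Moreover,
$$\varepsilon^{-1}\nabla\phi_h^T\nabla\nu_h=-\varepsilon^{-1}\nu_h\cdot\nabla^2\phi_h\to\Pi\quad\text{in }L^2,$$
where $\Pi=\nabla\phi^T\nabla\nu$ if $\alpha=2$, and $\Pi=-\nabla^2v$ otherwise.

*Step 2: mollification at scale $h$.* Extend $\phi_h-Ux'$ and $\nu_h-Ue_3$ to $\mathbb R^2$ by Stein's extension operator, and keep the notation $F_h=(\nabla\phi_h,\nu_h)$. Then $\varepsilon^{-1}\nabla F_h$ converges in $L^2(\mathbb R^2)$. Put
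$$k_h(x')=\varepsilon^{-2}\int_{B(x',h)}|\nabla F_h|^2,\qquad L_h=\{x'\in S:\operatorname{dist}(x',\partial S)<h\}.$$
Equi-integrability and Fubini's theorem give
$$\sup k_h\to0,\qquad\int_Sk_h\le Ch^2,\qquad\int_{L_h}k_h=o(h^2).\tag{6.2}$$
Let a star denote convolution with a standard radial mollifier of radius $h$. Then
$$|\nabla F_h^*|+h|\nabla^2F_h^*|\le C\varepsilon k_h^{1/2}/h.\tag{6.3}$$

By Poincaré's inequality, the mean of $|F_h-F_h^*(x')|^2$ over $B(x',h)$ is at most $C\varepsilon^2k_h(x')$. A fixed fraction of this disc lies in $S$, so $\operatorname{dist}(F_h^*,K_j)\le C\varepsilon k_h^{1/2}$ on $S$.

On $S\setminus L_h$ we use a quadratic commutator estimate, as in [CDS]. There,
$$U^2-F_h^{*T}F_h^*=(F_h^TF_h)^*-F_h^{*T}F_h^*$$
is a covariance, and is therefore $O(\varepsilon^2k_h)$. By (6.2), there are fields $\tilde P_h:S\to SO(3)$ such that
$$\|F_h^*-\tilde P_hU\|_{L^\infty(S)}\to0,\qquad\|F_h^*-\tilde P_hU\|_{L^2(S)}=o(h\varepsilon).$$
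They converge in measure to $P=\lim F_hU^{-1}$.

*Step 3: the elastic energy.* For $\xi\in C^\infty(\bar S;\mathbb R^3)$, set
$$y_h=\phi_h^*+x_3\nu_h^*+\tfrac\varepsilon2x_3^2\xi .$$
These maps converge to $s$ in the required topologies. The field $\tilde P_h^T(\nabla y_h)^\sharp-U$ tends to zero uniformly. After division by $h\varepsilon$, it converges in $L^2$ to
$$G=tP^T\big(\lim\varepsilon^{-1}\nabla\nu_h,\ \xi\big),\qquad\text{with }(UG)'=t\Pi.$$
So the elastic energy tends to $\frac12\int_\Omega\mathcal Q_j(G)$. By density in $L^2$, the infimum of this quantity over smooth $\xi$ is $\frac1{24}\int_S\bar{\mathcal Q}_j(\Pi)=E(s)$.

*Step 4: the perturbation.* By (6.3), it contributes at most
$$C\kappa\int_S(1+k_h^{1/2}/h)^p.$$
For $p\le2$ this is $O(\kappa)$, by (6.2). For $p>2$ it is $O(\kappa)+o(\kappa h^{2-p})$. Since $\kappa h^{2-p}=(\eta/h)^p\varepsilon^{p-2}$, it tends to zero if $\eta\lesssim h$.

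In the remaining case $(*)$ holds. Then isometric immersions that are smooth up to the boundary are dense among $W^{2,2}$ isometric immersions [Ho, Theorem 1]. For $\alpha=2$, we may thus assume $\phi\in C^\infty(\bar S)$.

For $\alpha>2$, approximate one of the maps (6.1) in this way and take components along $U^{-1}e_3$. These have vanishing Hessian determinant, so we may assume $v\in C^\infty(\bar S)$. The second derivatives of the maps (6.1) are normal to the surface, and the normal line is uniformly close to that of $U^{-1}e_3$. Hence $|\nabla^2\phi_h|\le C\varepsilon|\nabla^2v|$.

In both cases $\|\nabla F_h\|_{L^\infty(\mathbb R^2)}\le C\varepsilon$, because Stein's operator is also bounded on $W^{k,\infty}$. So $k_h\le Ch^2$, and the perturbation is $O(\kappa)$. ∎

## 7. Proof of Theorem 2

Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Consider
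$$y_h(x)=Fx-a\int_{n\cdot x}^\infty\zeta\Big(\frac{r-b}\eta\Big)dr.\tag{7.1}$$
Its gradient is $F+a\otimes n$ for $n\cdot x\le b$, and $F$ for $n\cdot x\ge b+\eta$. Under the hypothesis of (a), the energy density is bounded in the layer between these planes and vanishes elsewhere.

**(a)** Choose $b$ so that the line $n\cdot x'=b$ meets $S$. The layer has volume $O(h\eta)$, so $E_h(y_h)\le C\eta/h^\alpha\le C$. Each of the two wells occupies a volume fraction bounded away from zero, and rigid motions do not change these fractions. Hence no subsequence converges to a state.

**(b)** Take the triangle $S=\{|x_2|<x_1<1\}$, and
$$a=e_1+e_3,\qquad K=SO(3)\cup SO(3)(\mathrm{Id}+a\otimes e_1),\qquad W=\operatorname{dist}^2(\cdot,K).$$
Use (7.1) with $F=\mathrm{Id}$, $n=e_1$ and $b=\sigma\to0$. In both regimes under consideration $\eta^2\lesssim h^\alpha$, so
$$E_h(y_h)\le Ch^{-\alpha}\eta(\sigma+\eta)\le C.$$
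Since $y_h(x)=x$ for $x_1\ge\sigma+\eta$, the sequence converges to the state with well $SO(3)$ and $u=v=0$.

Suppose that $M_hy_h+c_h$ converges to a state along a subsequence, with $M_h\in SO(3)$. Then its well is $SO(3)$ and $M_h\to\mathrm{Id}$. On the corner $\Delta_h=S\cap\{x_1<\sigma\}$, which has area $\sigma^2$, we have $(\tau\partial_1u_h,\varepsilon\partial_1v_h)\to a$ uniformly. Therefore
$$\|\nabla u_h\|_{L^2(\Delta_h)}\ge c\sigma/\tau,\qquad\|\nabla v_h\|_{L^2(\Delta_h)}\ge c\sigma/\varepsilon .$$
If $\eta\ll h^{\max\{2,\alpha/2\}}$, the first bound diverges. If $\eta\lesssim h^{1+\alpha/2}$, the second stays away from zero while $|\Delta_h|\to0$, which excludes strong convergence.

**(c)** We may assume that the energies are bounded. Let $V_h=\varepsilon^{-1}((\nabla y_h)^\sharp-U_j)$. By Jensen's inequality, the perturbation contributes at least
$$c\kappa_0\Big(\int_\Omega|\nabla V_h|\Big)^p.$$
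For $\alpha>2$, (4.4) and (4.7) give $(U_jV_h)_{3i}\to\partial_iv$ in measure. For $\alpha=2$, $V_he_i\to\partial_i\phi-U_je_i$ in measure. Total variation is lower semicontinuous under convergence in measure, as one sees by truncating each component. The lower limit of the perturbation is therefore at least $c\kappa_0\|\nabla^2v\|_{L^1}^p$, respectively $c\kappa_0\|\nabla^2\phi\|_{L^1}^p$. Adding (4.2), which involves only the elastic term, proves (c). ∎
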